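# Hidden Bias Is Necessarily Heterogeneous: Sharp Sensitivity Analysis for Independently Sampled Matched Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conventional sensitivity analysis for matched studies lets every matched set suffer the maximal hidden bias $\Gamma$. Proposals for reducing this pessimism usually ask the investigator for a second parameter. We show that much of it can be removed without one, in the sampling model from which the analysis was originally derived. In pairs the expected bias is at most $\sqrt\Gamma$, so the sensitivity value of the sign test can be squared. With $m$ controls we determine all null distributions of the within-set ranks and give a test that is valid in finite samples. Against alternatives known up to set-specific monotone transformations, it has the largest design sensitivity and Bahadur slope of any test, and it strictly exceeds the limits of every conventionally valid test. For a broad class of alternatives, $m$ controls achieve, up to a constant factor, the design sensitivity that conventionally requires $m^2$. Finally, when set effects are additive, four controls attain the bounds available to an oracle who knows the response distributions in every set, both for Fisher's null and for the effect on the treated. Under the conventional model, no fixed number of controls attains the latter bound.

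## 1. Introduction

### 1.1. A motivating example: Can every pair be maximally biased?

Consider sibling pairs in which one sibling attended college and the other did not. A critic attributes the difference in earnings to an unrecorded trait that multiplies the odds of attending college by $\Gamma$. The sensitivity analysis of Rosenbaum (1987) answers by supposing that, in every pair, the higher earner has the trait and the lower earner lacks it.

If siblings are independent draws given their family, this configuration is very unlikely. A rare trait is often absent from both siblings, and a common trait is often present in both. Whatever its prevalence, a substantial fraction of the pairs agree on the trait, and those pairs are unbiased. We ask how much more a matched study can establish once this is taken into account.

### 1.2. Earlier responses to the pessimism of the worst case

Fogarty and Hasegawa (2019), building on Hasegawa and Small (2017), supplement $\Gamma$ with a bound $\bar\Gamma$ on the expected bias. Wu and Li (2025) bound quantiles of the biases. Lin, Fogarty and Xu (2026) add a parameter limiting the alignment of the confounder with the responses, and Frazier, Heng and Zhou (2026) add outcome-specific parameters. Wang and Krieger (2006) treat the confounder as random in studies with binary outcomes.

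A second literature keeps the conventional model and improves the test statistic, as judged by design sensitivity (Rosenbaum, 2004) or Bahadur slope (Rosenbaum, 2015). Examples include Howard and Pimentel (2021), Rosenbaum (2024) and Fogarty (2025). Li (2024) assumes independent sampling, as we do, but conditions on the within-set order statistics and recovers the conventional bounds.

Outside matching, Yadlowsky et al. (2022) derive sharp population bounds on counterfactual means. Estimating these requires learning how the response distribution varies with the covariates, which cannot be done when each set has its own unrecorded family effect.

### 1.3. Using independence within matched sets

We work in the sampling model of Rosenbaum (1987) and Fogarty and Hasegawa (2019), allowing $m$ controls per set. There are three main results.

1. **Pairs (§3).** The expected bias never exceeds $\sqrt\Gamma$. The exact bound for the sign test is binomial with odds $\sqrt\Gamma$. With untied data, a finding reported as insensitive at $\Gamma=3$ is therefore insensitive at $\Gamma=9$.
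2. **Any number of controls (§4).** We find the best design sensitivity and Bahadur slope that any test can guarantee when the scale of measurement may vary arbitrarily between sets. One test attains both without knowledge of the alternative. Under a mild growth condition, the gain in design sensitivity is at least that of squaring the number of controls, up to a constant factor.
3. **Four controls (§5).** If the sets differ only by additive effects, then four controls suffice to attain the sharp population bounds. The set effects are unrestricted, and validity does not depend on additivity.

Implementation and numerical comparisons are in §6.

## 2. Sensitivity analysis for matched studies

### 2.1. The sampling model

Each member of a population has potential responses $(R_T,R_C)$, a treatment indicator $Z$, a covariate $X$ and an unobserved confounder $U$. With $\gamma=\log\Gamma\ge0$, assume
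$$
(R_T,R_C)\perp\!\!\!\perp Z\mid (X,U),\qquad \operatorname{logit}\mathbb P(Z=1\mid X,U)=\kappa(X)+\gamma U,\quad 0\le U\le1. \tag{1}
$$
Sets $i=1,\dots,I$ are formed independently. A treated unit, labeled $j=0$, is drawn and has covariate $X_i$. Controls $j=1,\dots,m$ are then drawn independently from the controls with $X=X_i$. We call this the *sampling model at* $\Gamma$. The covariate $X$ may include unrecorded characteristics shared by a set, such as those of a family.

Write $R_{ij}$ for the observed responses. Given $X_i$ they are independent, with $R_{i0}\sim P_i$ and $R_{i1},\dots,R_{im}\sim Q_i$. Nothing is assumed about how $(P_i,Q_i)$ depends on $X_i$. Fisher's null hypothesis is $H_0:R_T=R_C$.

Except where $\bar\Gamma$ appears, our guarantees of validity hold conditionally on $X_1,\dots,X_I$. They therefore also cover any exact matching of an iid sample that uses only covariates and treatments.

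### 2.2. The conventional and extended analyses

Relabel the units in each set at random, and let $\mathcal F$ record their potential responses, covariates and confounders $u_{ij}$. Given $\mathcal F$, unit $j$ is the treated unit in set $i$ with probability
$$
e^{\gamma u_{ij}}\Big/\sum_k e^{\gamma u_{ik}}, \tag{2}
$$
independently across sets. The *conventional model* assumes only (2). A procedure is *conventionally valid* if it has its stated level for every $\mathcal F$. Such a procedure is also valid under the sampling model.

For pairs, let $\Pi_i^*$ be the larger of the two probabilities in (2). The extended analysis of Fogarty and Hasegawa (2019) adds to the sampling model the constraint
$$
\mathbb E\,\Pi_i^*\le\bar\Gamma/(1+\bar\Gamma),\qquad 1\le\bar\Gamma\le\Gamma. \tag{3}
$$

The *design sensitivity* of a test under an alternative is the supremum of the values of $\Gamma$ at which its power tends to one as $I\to\infty$.

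### 2.3. What the sampling model implies about responses

Let $\mathcal N_\Gamma$ be the set of pairs $(P,Q)$ of laws on $\mathbb R$ with $c\le dP/dQ\le\Gamma c$ for some $c>0$. Equivalently,
$$
(Pf)(Qg)\le\Gamma\,(Qf)(Pg)\quad\text{for all bounded continuous }f,g\ge0. \tag{4}
$$
To recover $c$ from (4), take the infimum of $Pg/Qg$. By (4), $\mathcal N_\Gamma$ is weakly closed.

**Lemma 1.** *Under (1), the laws of $R_C$ given $(X,Z=1)$ and given $(X,Z=0)$ form a pair in $\mathcal N_\Gamma$. Conversely, any measurable assignment of pairs in $\mathcal N_\Gamma$ to the values of $X$ arises from a population satisfying (1) and $H_0$.*

*Proof.* Fix $X$. By Bayes' rule, the law of $(U,R_C)$ among the treated has density proportional to $e^{\gamma U}\in[1,\Gamma]$ with respect to its law among the controls. Conditioning on $R_C$ gives the first claim.

For the converse, let $\mathbb P(Z=1\mid X)=1/2$, and draw $R=R_T=R_C$ from $P$ if $Z=1$ and from $Q$ otherwise. Define $U$ by $ce^{\gamma U}=(dP/dQ)(R)$, with $U=0$ if $\gamma=0$. The odds of treatment given $(X,R)$ are $ce^{\gamma U}$, which implies (1). ∎

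For an integrable random variable $G$, define
$$
e_\Gamma(G)=\max_{1\le W\le\Gamma}\frac{\mathbb E[GW]}{\mathbb E[W]}.
$$
The maximum of $\mathbb E[(G-e)W]$ is attained exactly when $W=\Gamma$ on $\{G>e\}$ and $W=1$ on $\{G<e\}$. Hence $e_\Gamma(G)$ is an expectile, the unique root of
$$
\Gamma\,\mathbb E(G-e)_+=\mathbb E(e-G)_+. \tag{5}
$$
This is the bound of Yadlowsky et al. (2022). We write $e_\Gamma(Q)$ when $G\sim Q$. From the definition,
$$
|e_\Gamma(G)-e_\Gamma(G')|\le\Gamma\,\mathbb E|G-G'|. \tag{6}
$$

## 3. A square-root law for pairs

Throughout, let $p=\sqrt\Gamma/(1+\sqrt\Gamma)$ and $q=1-p$, so that $\Gamma q^2=p^2$. For $m=1$, let $S$ count the positive differences $Y_i=R_{i0}-R_{i1}$, with zeros resolved by fair coins.

**Theorem 2.** *Assume the sampling model at $\Gamma$ with $m=1$.*

*(a) $\mathbb E(\Pi_i^*\mid X_i)\le p$. Thus (3) always holds with $\bar\Gamma=\sqrt\Gamma$.*

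*(b) Suppose also that $H_0$ and (3) hold, and let $\lambda=\min(\bar\Gamma,\sqrt\Gamma)$. For all $I$ and $s$,*
$$
\mathbb P(S\ge s)\le\mathbb P\big\{\mathrm{Bin}\big(I,\lambda/(1+\lambda)\big)\ge s\big\}.
$$
*There is one population, with continuous responses, that gives equality for all $I$ and $s$.*

*Proof.* (a) Condition on $X_i$, and let $W,W'$ be independent copies of $e^{\gamma U}$ among the controls. The treated unit's value has the size-biased law of $W$. By symmetry,
$$
\mathbb E\,\Pi_i^*=\frac1{\mathbb EW}\,\mathbb E\left[W\,\frac{\max(W,W')}{W+W'}\right]=\frac{\mathbb E\max(W,W')}{2\,\mathbb EW}.
$$
Let $\bar F(t)=\mathbb P(W>t)$. The maximum has survival function $2\bar F-\bar F^2$, so
$$
\mathbb E\max(W,W')-2p\,\mathbb EW=q-p+\int_1^\Gamma\big(2q\bar F-\bar F^2\big)\,dt\le q-p+(\Gamma-1)q^2 .
$$
The right side equals $q-p+p^2-q^2=0$.

(b) Given $\mathcal F$, pair $i$ contributes to $S$ with probability at most $\Pi_i^*$. The pairs are independent, so the bound follows from (a) and (3).

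For equality, put $p_\lambda=\lambda/(1+\lambda)$. Let $Q$ be uniform on $[0,1]$, and let $P$ have density
$$
w_\lambda(v)=\lambda^{-1}\ \text{ for }v\le p_\lambda,\qquad w_\lambda(v)=\lambda\ \text{ for }v>p_\lambda. \tag{7}
$$
By Lemma 1 this population satisfies the model at $\lambda^2$, and hence at $\Gamma$ after rescaling $U$. Part (a) at $\lambda^2$ shows that it satisfies (3). Finally,
$$
\mathbb P(Y_i>0)=\int_0^1 v\,w_\lambda(v)\,dv=\tfrac12p_\lambda(1-p_\lambda)+\tfrac12p_\lambda(1+p_\lambda)=p_\lambda.\qquad∎
$$

Taking $\bar\Gamma=\Gamma$ shows that, for untied data, the conventional sensitivity value of the sign test may be squared. For other sum statistics, part (a) shows that the procedure of Fogarty and Hasegawa (2019) may be run at $\bar\Gamma=\sqrt\Gamma$ without adding an assumption.

The constant in (a) is familiar in other settings. The quantity $p-q=\tanh(\gamma/4)$ appears in the contraction theorem of Birkhoff (1957), and $\mathcal N_\Gamma$ is the bounded-range condition of differential privacy (Dong, Durfee and Rogers, 2020). Threshold confounders like (7) are least favorable in a single unmatched stratum (Rosenbaum and Krieger, 1990). The point here is that the bound applies separately within every pair, however much the pairs differ from one another.

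## 4. A sharp sensitivity analysis with $m$ controls

### 4.1. The null distributions of within-set ranks

Let $K_i\in\{0,\dots,m\}$ count the controls in set $i$ whose responses lie below $R_{i0}$. Break ties with independent uniform variables $\xi_{ij}$, and define
$$
V_{ij}=Q_i\{(-\infty,R_{ij})\}+\xi_{ij}\,Q_i\{R_{ij}\}.
$$
These variables have the same order as the tie-broken responses, and those of the controls are uniform on $[0,1]$. If $V_{i0}$ has density $w$, then $K_i$ has distribution $r(w)$, where
$$
r_k(w)=\int_0^1B_k(v)\,w(v)\,dv,\qquad B_k(v)=\binom mk v^k(1-v)^{m-k}.
$$
By Lemma 1, the possible distributions of $K_i$ under $H_0$ are exactly
$$
\mathcal C_\Gamma=\{r(w):\ w\text{ is a density with }c\le w\le\Gamma c\text{ for some }c>0\}.
$$
This set is convex. It is compact because $\{w:1\le w\le\Gamma\}$ is weak-* compact. The conventional model instead permits all of
$$
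\mathcal D_\Gamma=\{r:\ \max_kr_k\le\Gamma\min_kr_k\}.
$$

For an arbitrary density $w$, define the least bias that explains its ranks in each model:
$$
\Gamma_m(w)=\min\{\Gamma\ge1:r(w)\in\mathcal C_\Gamma\},\qquad \Gamma^{\mathrm c}_m(w)=\frac{\max_kr_k(w)}{\min_kr_k(w)}.
$$
The $B_k$ span the polynomials of degree at most $m$, so finding $\Gamma_m$ is a version of Markov's moment problem (Krein and Nudelman, 1977). Write $g_+$ and $g_-$ for the positive and negative parts of $g$. Integrals are over $[0,1]$.

**Proposition 3.** *For scores $a=(a_0,\dots,a_m)$ and $V$ uniform on $[0,1]$,*
$$
\max_{r\in\mathcal C_\Gamma}a^Tr=e_\Gamma\Big(\sum_ka_kB_k(V)\Big). \tag{8}
$$
*Moreover $\Gamma_m(w)$ is well defined and finite, and*
$$
\Gamma_m(w)=\max\left\{\frac{\int g_-}{\int g_+}:\ g\ne0\text{ a polynomial},\ \deg g\le m,\ \int gw\ge0\right\}. \tag{9}
$$

*Proof.* Equation (8) is the definition of $e_\Gamma$.

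A nonzero polynomial has finitely many roots, so every $g$ in (9) has $\int g_+>0$. After normalizing $\int|g|=1$, compactness shows that the maximum $\Gamma'$ in (9) is attained. Considering $\pm g$ with $\int gw=0$ shows that $\Gamma'\ge1$.

Suppose $r(w)=r(w')$ with $c\le w'\le\Gamma c$. For any $g$ in (9),
$$
0\le\int gw'\le c\Big(\Gamma\int g_+-\int g_-\Big),
$$
so $\Gamma'\le\Gamma$.

Suppose instead that $r(w)\notin\mathcal C_\Gamma$. A separating hyperplane, together with (8) and (5), gives a polynomial $g$ with $\int gw>0$ and $\Gamma\int g_+=\int g_-$. For small $\epsilon>0$, the polynomial $g-\epsilon$ is feasible in (9) and has ratio above $\Gamma$. Hence $\Gamma'>\Gamma$. ∎

For $m=1$, (8) gives $\mathcal C_\Gamma=\{r:q\le r_1\le p\}$, and so $\Gamma_1=(\Gamma_1^{\mathrm c})^2$.

### 4.2. An optimal test

Let $\hat r$ be the empirical distribution of $K_1,\dots,K_I$. Following Hoeffding (1965), put
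$$
d_\Gamma(r)=\min_{r'\in\mathcal C_\Gamma}\mathrm{KL}(r\,\|\,r'),\qquad \hat p_I=\min\left\{1,\binom{I+m}{m}e^{-I\,d_\Gamma(\hat r)}\right\}. \tag{10}
$$
Define $d^{\mathrm c}_\Gamma$ in the same way from $\mathcal D_\Gamma$.

Let $\mathcal A(w)$ be the class of populations in which, given $X_i$, the law $Q_i$ is continuous and $V_{i0}$ has density $w$. For example, suppose responses have the form $h_X(\tau Z+\varepsilon)$, with errors $\varepsilon$ of a fixed positive density and arbitrary strictly increasing maps $h_X$. All such populations lie in a single class $\mathcal A(w)$.

We will compare (10) with all tests, including those that use the magnitudes of the responses. The next lemma makes this possible. It adapts the use of Ramsey's theorem to obtain order invariance, as in Moran, Snir and Manber (1985).

Let $f$ be a density on $[0,1]^{m+1}$ that is symmetric in its last $m$ arguments. A *transform* of $f$ is a law for the data of the form $R_{ij}=h_{X_i}(V_{ij})$. Here the vectors $(V_{i0},\dots,V_{im})$ are iid from $f$, the $X_i$ are unrecorded iid variables on a finite set and are independent of those vectors, and each $h_x$ is strictly increasing.

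**Lemma 4.** *Fix $I$, $m$ and a test $\phi:\mathbb R^{I(m+1)}\to[0,1]$. There is a test $\psi(K_1,\dots,K_I)$ such that, for every such $f$,*
$$
\inf\mathbb E\,\phi\ \le\ \mathbb E_f\,\psi\ \le\ \sup\mathbb E\,\phi,
$$
*where the infimum and supremum are over the transforms of $f$.*

*Proof.* Let $n=I(m+1)$ and $\epsilon>0$. For a vector $t$ of $n$ distinct nonnegative integers, let $\bar\phi(t)=\mathbb E\,\phi(t+\xi)$, with $\xi$ uniform on $[0,1]^n$. Color each $n$-element set of nonnegative integers by the values of $\lfloor\bar\phi/\epsilon\rfloor$ at its $n!$ arrangements.

Ramsey's theorem states that any finite coloring of the $n$-element subsets of an infinite set is constant on those of some infinite subset. We thus obtain $t_0<t_1<\cdots$ on which $\bar\phi$ is within $\epsilon$ of a $[0,1]$-valued function of the order of its arguments. Average this function over uniformly random orderings of the sets as blocks, and of the controls within each set, with the treated ranks held fixed. Call the result $\psi_\epsilon(K_1,\dots,K_I)$.

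Now let $X_i$ be uniform on $\{0,\dots,N-1\}$, and set
$$
h_x(v)=t_{xN+\lfloor Nv\rfloor}+Nv-\lfloor Nv\rfloor .
$$
Replacing $f$ by its averages over the cubes of side $1/N$ changes it by $o(1)$ in $L^1$ as $N\to\infty$. After this replacement, the fractional parts of the $NV_{ij}$ are iid uniform and independent of the integer parts. With probability tending to one, the $X_i$ are distinct, and so are the integer parts within each set. On that event the sets occupy separate blocks in uniformly random order. By the symmetry of $f$, the controls within each set are also in uniformly random order. Therefore
$$
\limsup_{N\to\infty}|\mathbb E\,\phi-\mathbb E_f\,\psi_\epsilon|\le\epsilon\quad\text{for every }f.
$$
The tests $\psi_\epsilon$ lie in a finite-dimensional cube. Take $\psi$ to be a limit point as $\epsilon\to0$. ∎

**Theorem 5.** *Fix $m\ge1$, $\Gamma\ge1$ and a density $w$.*

*(a) Under the sampling model and $H_0$, $\mathbb P(\hat p_I\le\alpha)\le\alpha$ for all $I$ and $\alpha$.*

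*(b) Under every population in $\mathcal A(w)$, $-I^{-1}\log\hat p_I\to d_\Gamma(r(w))$ almost surely. The limit is positive exactly when $\Gamma<\Gamma_m(w)$.*

*(c) Let $\phi_I$ be any tests of levels $\alpha_I$ under the sampling model, and let $\beta_I$ be the infimum of their power over $\mathcal A(w)$. If $\Gamma\ge\Gamma_m(w)$, then $\beta_I\le\alpha_I$. If $\liminf\beta_I>0$, then*
$$
\limsup_{I\to\infty}\,-I^{-1}\log\alpha_I\le d_\Gamma(r(w)).
$$

*(d) For conventionally valid tests, (c) holds with $\Gamma_m^{\mathrm c}$ and $d_\Gamma^{\mathrm c}$. These limits are strictly smaller: $\Gamma_m^{\mathrm c}(w)<\Gamma_m(w)$ unless $r(w)$ is uniform, and $d_\Gamma^{\mathrm c}(r(w))<d_\Gamma(r(w))$ whenever $1<\Gamma<\Gamma_m(w)$.*

*(e) Let $m=1$ and $\int vw(v)\,dv>\lambda/(1+\lambda)$. For every $I$, the randomized level-$\alpha$ binomial test from Theorem 2 maximizes $\beta_I$ among all level-$\alpha$ tests in the extended model $(\Gamma,\bar\Gamma)$.*

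*Proof.* (a) Given the covariates, the $K_i$ are independent with distributions $r_i\in\mathcal C_\Gamma$. Their average $\bar r$ also lies in $\mathcal C_\Gamma$. For a possible value $\tilde r$ of $\hat r$, the inequality of arithmetic and geometric means gives
$$
\mathbb E\prod_i\frac{\tilde r_{K_i}}{\bar r_{K_i}}=\prod_i\sum_k\frac{r_{ik}\tilde r_k}{\bar r_k}\le\Big(\sum_k\tilde r_k\Big)^I=1.
$$
On $\{\hat r=\tilde r\}$ the random product equals $\exp\{I\,\mathrm{KL}(\tilde r\|\bar r)\}$. Hence $\mathbb P(\hat r=\tilde r)\le e^{-Id_\Gamma(\tilde r)}$. Sum this over the values with $\hat p_I\le\alpha<1$, of which there are at most $\binom{I+m}{m}$.

(b) The coordinates of members of $\mathcal C_\Gamma$ are bounded away from zero, so $d_\Gamma$ is continuous. It vanishes exactly on $\mathcal C_\Gamma$, and $\hat r\to r(w)$ almost surely.

(c) Apply Lemma 4 to $\phi_I$. If $c\le w'\le\Gamma c$, every transform of $f(v)=w'(v_0)$ is a null population, by Lemma 1. Every transform of $f(v)=w(v_0)$ lies in $\mathcal A(w)$. So $\psi_I$ rejects with probability at most $\alpha_I$ under each $r'\in\mathcal C_\Gamma$, and with probability at least $\beta_I$ under $r=r(w)$. If $r\in\mathcal C_\Gamma$, this gives $\beta_I\le\alpha_I$.

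In general, let $r'$ attain $d=d_\Gamma(r)$. For any $\epsilon>0$,
$$
\beta_I\le\mathbb P_r\Big\{\sum_i\log(r_{K_i}/r'_{K_i})>I(d+\epsilon)\Big\}+e^{I(d+\epsilon)}\alpha_I .
$$
The first term tends to zero by the law of large numbers, which proves the claim.

(d) For $r'\in\mathcal D_\Gamma$, use $f(v)=(m+1)r'_{K(v)}$, where $K(v)=\#\{j:v_j<v_0\}$. Under any transform of $f$, given the unordered responses, the treated unit has rank $k$ with probability $r'_k$. This is of the form (2), so the argument for (c) applies.

For strictness, let $\Gamma>1$ and $c\le w'\le\Gamma c$. Each $(m+1)r_k(w')$ is an average of $w'$ against a density that is positive on $(0,1)$. It is therefore impossible for one of these averages to equal $c$ and another to equal $\Gamma c$. Thus $\mathcal C_\Gamma$ lies in the interior of $\mathcal D_\Gamma$ relative to the simplex.

Taking $\Gamma=\Gamma_m(w)$ gives the first inequality. For the second, move the minimizer in (10) slightly toward $r(w)$. It remains in $\mathcal D_\Gamma$, and the divergence strictly decreases by convexity.

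(e) Transforms of $f(v)=w_\lambda(v_0)$ are null populations satisfying (3). By Lemma 4, any competing test yields a test based on signs with level $\alpha$ at success probability $\lambda/(1+\lambda)$ and power at least $\beta_I$. The Neyman–Pearson lemma completes the proof. ∎

### 4.3. The value of additional controls

By Theorem 5, $\Gamma_m$ is the best design sensitivity over $\mathcal A(w)$, and no conventional test can guarantee more than $\Gamma_m^{\mathrm c}$. The next result measures the gap in numbers of controls.

**Theorem 6.** *Let $w$ be nondecreasing and positive on $(0,1)$. Suppose that, for some $A\ge1$ and $\zeta\ge0$,*
$$
w(v)\le A\,(v/u)^\zeta\,w(u)\qquad\text{for }0<u\le v\le1/2. \tag{11}
$$
*Then there is a constant $c>0$, depending only on $w$, such that*
$$
\Gamma_m(w)\ge c\,\Gamma^{\mathrm c}_{m^2}(w)\qquad\text{for all }m\ge1.
$$
*If $w$ is bounded, the reverse inequality holds with another constant. For normal responses shifted by $\delta>0$ standard deviations, as $m\to\infty$,*
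$$
\log\Gamma_m\sim4\delta\sqrt{\log m},\qquad\log\Gamma_m^{\mathrm c}\sim2\sqrt2\,\delta\sqrt{\log m}.
$$

The proof is in Appendix A. As an example, let the treated response be distributed as the larger of two control responses, so that $w(v)=2v$. Then $\Gamma_m^{\mathrm c}=m+1$, while $\Gamma_m$ has order $m^2$.

### 4.4. A special case: The stratified Wilcoxon test

For the rank sum, the sharp large-sample analysis has a closed form.

**Proposition 7.** *Reject $H_0$ when*
$$
\sum_iK_i\ \ge\ Imp+\Phi^{-1}(1-\alpha)\sqrt{I\,m(m+2)\,pq/3}.
$$
*The supremum of the null rejection probability over the sampling model at $\Gamma$ tends to $\alpha$ as $I\to\infty$.*

*Proof.* With $a_k=k$, the polynomial in (8) is $mv$. Since $\Gamma q^2=p^2$, equation (5) gives the maximal mean $mp$. The only maximizing density is (7) with $\lambda=\sqrt\Gamma$. Under it, $V_{i0}$ has mean $p$ and variance $pq/3$, so
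$$
\operatorname{var}K_i=mpq+m(m-1)pq/3=m(m+2)pq/3.
$$
This population has limiting rejection probability $\alpha$.

For any sequence of null configurations, let $D_I=mp-I^{-1}\sum_i\mathbb E(K_i\mid X_i)\ge0$. Along a subsequence with $\sqrt I D_I\to\infty$, Chebyshev's inequality sends the rejection probability to zero. Along a subsequence with $\sqrt I D_I$ bounded, $D_I\to0$. Compactness of $\mathcal C_\Gamma$ and uniqueness of the maximizer then force the average variance to converge to $m(m+2)pq/3$. Lyapunov's theorem bounds the limiting rejection probability by $\alpha$. ∎

## 5. Attaining the population bounds with four controls

### 5.1. The oracle benchmark

Ranks are all that can be relied upon when each set has an arbitrary scale. Power calculations more often assume that sets differ only in location. Call a population *additive* if each $(P_i,Q_i)$ is a common translate of a fixed unknown pair $(P^\circ,Q^\circ)$. The translations are arbitrary, and $P^\circ$ need not be a shift of $Q^\circ$.

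An oracle who knew every $(P_i,Q_i)$ would reject $H_0$ exactly when $(P^\circ,Q^\circ)\notin\mathcal N_\Gamma$. For the average effect on the treated,
$$
\tau_I=I^{-1}\sum_i\mathbb E(R_T-R_C\mid X_i,Z=1),
$$
the oracle's lower bound is
$$
\tau^\circ=\operatorname{mean}(P^\circ)-e_\Gamma(Q^\circ).
$$
This bound cannot be improved. To attain it, generate $R_C$ as in Lemma 1 from the maximizing weight in §2.3, and draw $R_T$ independently from $P_i$.

### 5.2. Four controls reveal a common shape

The obstacle for a matched study is that a mixture of sets with different shapes might imitate a single shape while concealing more bias. Four controls rule this out.

Take $m=4$, ignoring any further controls. Let $M(P,Q)$ be the law of the differences $(R_j-R_1)_{j=0,2,3,4}$ in a set with response laws $(P,Q)$. For a distribution $\nu$ on such pairs, write $M(\nu)=\int M\,d\nu$. Hats on distributions denote characteristic functions. Define
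$$
\rho(M,M')^2=\mathbb E\,|\hat M(T)-\hat M'(T)|^2,\qquad T\text{ standard normal on }\mathbb R^4.
$$
This is the Gaussian kernel distance, which metrizes weak convergence (Sriperumbudur et al., 2010).

Call $Q^\circ$ *regular* if $\hat Q^\circ$ has no real zeros or if $Q^\circ$ has a finite moment generating function near zero. Normal, logistic, Laplace, Student and all bounded laws are regular.

The next lemma uses a functional equation of the kind in Kotlarski (1967). Related results for mixtures without unknown translations appear in Vandermeulen and Scott (2019).

**Lemma 8.** *Let $Q^\circ$ be regular. Suppose $\rho\{M(\nu_n),M(P^\circ,Q^\circ)\}\to0$, where the pairs under $\nu_n$ have been translated so that $Q$ has median zero. Then $(\nu_n)$ is tight. Under any weak limit point $\nu$, the law $Q$ is almost surely a translate of $Q^\circ$. After translating each pair so that $Q=Q^\circ$, we have $\int P\,d\nu=P^\circ$.*

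*Proof.* Because $Q$ has median zero,
$$
Q(|y|>t)\le2\,\mathbb P(|R_2-R_1|>t),\qquad P(|y|>t)\le2\,\mathbb P(|R_0-R_1|>t).
$$
The laws $M(\nu_n)$ are tight, so the mean measures $\int P\,d\nu_n$ and $\int Q\,d\nu_n$ are tight. This implies tightness of $(\nu_n)$. The map $(P,Q)\mapsto M(P,Q)$ is weakly continuous, so $M(\nu)=M(P^\circ,Q^\circ)$.

Consider
$$
A_Q(s,t)=\hat Q(s)\hat Q(t)\hat Q^\circ(s+t)-\hat Q(s+t)\hat Q^\circ(s)\hat Q^\circ(t).
$$
Then $|A_Q(s,t)|^2$ is a linear combination, with coefficients depending only on $Q^\circ$, $s$ and $t$, of
$$
\hat Q(s)\hat Q(-s)\hat Q(t)\hat Q(-t),\qquad\hat Q(s+t)\hat Q(-s-t),\qquad\hat Q(s)\hat Q(t)\hat Q(-s-t),
$$
and the conjugate of the last. Each product has at most four factors, whose arguments $s_j$ sum to zero. Its average under $\nu$ is therefore the characteristic function of $\sum_js_j(R_j-R_1)$ evaluated at one, and is determined by $M(\nu)$. It follows that
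$$
\int|A_Q(s,t)|^2\,d\nu=|A_{Q^\circ}(s,t)|^2=0.
$$
By continuity, almost every $Q$ satisfies $A_Q(s,t)=0$ for all $s$ and $t$.

Let $J$ be the largest interval about zero on which $\hat Q^\circ\ne0$, and let $h=\hat Q/\hat Q^\circ$ on $J$. Then $h$ is continuous, $h(0)=1$, $h(-s)=\overline{h(s)}$, and $h(s+t)=h(s)h(t)$ whenever $s,t,s+t\in J$. Hence $h(s)=e^{\mathrm ias}$ on $J$ for some real $a$.

If $J=\mathbb R$, then $Q$ is a translate of $Q^\circ$. Otherwise a translate of $Q$ has the same moments as $Q^\circ$. These moments determine $Q^\circ$ by regularity, so the conclusion is the same.

Now translate each pair so that $Q=Q^\circ$, and let $\bar P=\int P\,d\nu$. The law of $R_0-R_1$ shows that the characteristic functions of $\bar P$ and $P^\circ$ agree wherever $\hat Q^\circ\ne0$. This set is dense, because $\hat Q^\circ$ either has no zeros or is analytic. Thus $\bar P=P^\circ$. ∎

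### 5.3. Valid inference that converges to the oracle's

Let $M_I$ be the empirical law of the observed difference vectors, and put $\epsilon_I=\{2\log(eI)/(\alpha I)\}^{1/2}$. Let $\mathcal V_I$ be the set of finitely supported $\nu$ with $\rho\{M(\nu),M_I\}\le\epsilon_I$. We optimize over this confidence set, in the manner of Donoho (1988).

Reject $H_0$ if no $\nu\in\mathcal V_I$ is supported on $\mathcal N_\Gamma$.

Finite-sample inference for a mean needs some restriction on tails. For this purpose only, suppose that all $P_i$ and $Q_i$ have variance at most a known $\sigma^2$. Let $b(Q)=e_\Gamma(Q)-\operatorname{mean}(Q)$, which is translation invariant, and define
$$
\hat\tau_I=\frac1I\sum_i(R_{i0}-R_{i1})-\frac{2\sigma}{\sqrt{\alpha I}}-\sup_\nu\int b(Q)\,d\nu .
$$
The supremum is over those $\nu\in\mathcal V_I$ under which $\operatorname{var}(Q)\le\sigma^2$. If there are none, set $\hat\tau_I=-\infty$.

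**Theorem 9.** *(a) Under the sampling model at $\Gamma$, for every $I$, the test has level $\alpha$. Under the variance bound, $\mathbb P(\hat\tau_I\le\tau_I)\ge1-\alpha$. Neither statement requires additivity.*

*(b) In an additive population with regular $Q^\circ$, the power of the test tends to one whenever $(P^\circ,Q^\circ)\notin\mathcal N_\Gamma$. Under the variance bound, $\hat\tau_I\to\tau^\circ$ in probability.*

*(c) Let $\Gamma>1$, and take an additive population with finite variances in which $Q^\circ$ is not concentrated on two points. For every $m$, some law of iid matched sets satisfies the conventional model, has finite within-set variances, gives the same distribution of observed data, and has an average effect on the treated strictly below $\tau^\circ$.*

By (c), a lower confidence limit that is valid under the conventional model, even only asymptotically, cannot converge to $\tau^\circ$.

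*Proof.* (a) Condition on the covariates, and let $\nu_I$ be the empirical distribution of the pairs $(P_i,Q_i)$. Independence gives $\mathbb E\,\rho^2\{M_I,M(\nu_I)\}\le1/I$. By Markov's inequality,
$$
\mathbb P(\nu_I\notin\mathcal V_I)\le\frac{\alpha}{2\log(eI)}\le\frac\alpha2. \tag{12}
$$
Under $H_0$, $\nu_I$ is supported on $\mathcal N_\Gamma$, so the test is valid.

Without $H_0$, Lemma 1 gives
$$
\tau_I\ge I^{-1}\sum_i\mathbb E(R_{i0}-R_{i1}\mid X_i)-\int b\,d\nu_I .
$$
By Chebyshev's inequality, the average of $R_{i0}-R_{i1}$ exceeds its conditional mean by more than $2\sigma/\sqrt{\alpha I}$ with probability at most $\alpha/2$. Combining this with (12) proves coverage.

(b) Here $M(\nu_I)=M(P^\circ,Q^\circ)$. By (12), with probability tending to one, $\nu_I\in\mathcal V_I$ and every $\nu\in\mathcal V_I$ satisfies
$$
\rho\{M(\nu),M(P^\circ,Q^\circ)\}\le2\epsilon_I. \tag{13}
$$
Suppose that for infinitely many $I$ some $\nu$ supported on $\mathcal N_\Gamma$ satisfies (13). The set $\mathcal N_\Gamma$ is closed and translation invariant. Lemma 8 therefore gives a random $P$ with $(P,Q^\circ)\in\mathcal N_\Gamma$ and mean measure $P^\circ$. Inequality (4) is linear in $P$, so $(P^\circ,Q^\circ)\in\mathcal N_\Gamma$. This proves the claim about power.

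Laws with median zero and variance at most $\sigma^2$ have second moment at most $2\sigma^2$. The laws with that moment bound form a weakly compact set, on which weak convergence implies convergence in Wasserstein distance of order one. By (6), $b$ is bounded and continuous on this set. Lemma 8 now shows that $\int b\,d\nu\to b(Q^\circ)$ along any sequence satisfying (13) and the variance bound. Hence $\hat\tau_I\to\tau^\circ$ in probability.

(c) Let $e=e_\Gamma(Q^\circ)$. Let $w$ be the density with respect to $Q^\circ$ that is proportional to $\Gamma$ on $(e,\infty)$ and to $1$ on $(-\infty,e]$. On one of these two half-lines, call it $E$, the restriction of $Q^\circ$ is not concentrated at a point. Choose a bounded function $s$ that vanishes off $E$ and satisfies $\int s\,dQ^\circ=0$ and $\int y\,s(y)\,dQ^\circ>0$.

Give the potential responses under control $(y_0,\dots,y_m)$, where unit $0$ is treated, the density
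$$
w(y_0)\,\big\{1+\epsilon\,s(y_0)\,\mathbf 1(y_1,\dots,y_m\in E)\big\} \tag{14}
$$
with respect to $(Q^\circ)^{\otimes(m+1)}$. Give all units in the set one common potential response under treatment, drawn independently from $P^\circ$. Then apply the set's translation. Since $w$ is constant on $E$, integrating (14) over $y_0$ gives one. The observed data therefore have their original law.

Given $\mathcal F$, the probability that a unit is treated is proportional to (14) with that unit in position $0$. If some $y_j\notin E$, the perturbation vanishes for every choice of treated unit, and these probabilities have ratios at most $\Gamma$. If all $y_j\in E$, their ratios are at most $(1+\epsilon\|s\|_\infty)/(1-\epsilon\|s\|_\infty)$, which is at most $\Gamma$ for small $\epsilon>0$. So (2) holds. Finally, writing $w_E$ for the value of $w$ on $E$,
$$
\mathbb E\,y_0=e+\epsilon\,w_E\,Q^\circ(E)^m\int y\,s(y)\,dQ^\circ>e.\qquad∎
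$$

## 6. Implementation and comparisons

### 6.1. Computation

Theorem 2 needs only a binomial tail, and Proposition 7 a normal deviate. The divergence in (10) is the value of an $m$-dimensional convex program. For any positive scores $a$, Jensen's inequality and (8) give
$$
d_\Gamma(\hat r)\ge\sum_k\hat r_k\log a_k-\log e_\Gamma\Big(\sum_ka_kB_k(V)\Big).
$$
Evaluating the right side requires solving the scalar equation (5). Substituting it into (10) gives a valid $p$-value, even when $a$ is chosen from the data or optimized only approximately.

The procedures of §5 involve an infinite-dimensional optimization. They establish what four controls can achieve, but we give neither an efficient algorithm nor a rate of convergence for them.

### 6.2. Design sensitivities for pairs

Suppose the paired differences are iid with density $f$, and let $\theta=\mathbb P(Y>0)>1/2$. The test of Theorem 2 has design sensitivity $\{\theta/(1-\theta)\}^2$.

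The conventional design sensitivities are the odds of $Y>0$ for the sign test, the odds of $Y+Y'>0$ for Wilcoxon's signed rank test, and $\mathbb EY_+/\mathbb EY_-$ for the mean (Rosenbaum, 2010). Here $Y'$ is an independent copy of $Y$. No conventionally valid test based on the differences can exceed the ceiling $\sup_yf(y)/f(-y)$, since at that value of $\Gamma$ the density $f$ is itself a conventional null law.

**Table 1.** Design sensitivities for $Y=\tau+\varepsilon$, with $\varepsilon$ in standard form. The first four numerical columns refer to the conventional model.

| $\varepsilon$ | $\tau$ | Sign | Wilcoxon | Mean | Ceiling | Sign, Theorem 2 |
|---|---|---|---|---|---|---|
| Normal | 1/2 | 2.24 | 3.17 | 3.53 | $\infty$ | 5.02 |
| Normal | 1 | 5.30 | 11.7 | 13.0 | $\infty$ | 28.1 |
| Logistic | 1 | 2.72 | 3.87 | 4.19 | 7.39 | 7.39 |
| Laplace | 1 | 4.44 | 6.39 | 6.44 | 7.39 | 19.7 |
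| Cauchy | 1 | 3.00 | 3.00 | undefined | 5.83 | 9.00 |

For Laplace and Cauchy differences, the sign test passes the ceiling for all conventional tests based on differences. For normal differences, conventional tests that concentrate on the extreme tail can have larger design sensitivity (Howard and Pimentel, 2021).

The comparison with Wilcoxon's test holds whenever $f(y)\ge f(-y)$ for $y>0$. In that case
$$
\mathbb P(Y+Y'<0)=(1-\theta)^2+2\,\mathbb P(0<Y'<-Y)\ge2(1-\theta)^2 .
$$
Since $1-2(1-\theta)^2\le2\theta^2$, the conventional Wilcoxon design sensitivity is at most $\{\theta/(1-\theta)\}^2$.

The first row of Table 1 corresponds to unit-level normal errors of variance $1/2$. With four controls, (5) shows that the limit $\tau^\circ$ in Theorem 9 remains positive up to $\Gamma\approx6.01$. That conclusion allows treatment effects to vary across units.

## 7. Concluding remarks

The conventional bounds are sharp given $\mathcal F$, but conditioning on $\mathcal F$ discards the independence of the units within a set. That independence forces hidden bias to be heterogeneous. It supplies a bound on the expected bias without a second parameter, and it raises the limits on what a matched design can establish. Subject-matter knowledge that $\bar\Gamma<\sqrt\Gamma$ remains useful, and Theorem 2 incorporates it exactly.

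The gains depend on the sampling model. It holds for exact matching of independently sampled units. For siblings it is a substantive assumption, which permits arbitrary shared family effects but could fail if parents deliberately differentiate their children. The guarantees are not conditional on $\mathcal F$, and inexact matching is not covered. For binary responses, the conventional bound for McNemar's test is already attained within the sampling model. Design sensitivity is also a large-sample limit, and approaching $\Gamma_m$ for large $m$ may require many sets.

We do not know whether three controls suffice in Theorem 9, or the best rate at which $\tau^\circ$ can be approached.

## Appendix A. Proof of Theorem 6

The symbol $\asymp$ hides constants that depend only on $w$. Put
$$
H(\eta)=\frac1\eta\int_{1-\eta}^1w,\qquad G(N)=\frac{H(1/N)}{w(1/N)}\quad(N\ge2),\qquad k=\lceil\zeta\rceil+2.
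$$
For $t\ge1$ we have $1\le H(\eta)\le H(\eta/t)\le tH(\eta)$. With (11), this gives $G(N)\le G(tN)\le At^{\zeta+1}G(N)$.

**Localized kernels.** Call a density $L$ on $[0,1]$ *$N$-localized* if, for constants $c_1>0$ and $C_1\ge1$ depending only on $k$,
$$
L\ge c_1N\ \text{ on }[0,1/N],\qquad L(v)\le C_1N\min\{1,(Nv)^{-k}\}.
$$
For such a density,
$$
\frac{\int L(1-v)w(v)\,dv}{\int L(v)w(v)\,dv}\asymp G(N). \tag{15}
$$
Indeed, by monotonicity of $w$, the numerator lies between $c_1H(1/N)$ and $H\{1/(C_1N)\}\le C_1H(1/N)$. The denominator is at least $c_1w\{1/(2N)\}/2\asymp w(1/N)$. Splitting it at $1/N$ and $1/2$ bounds it above by
$$
C_1w(1/N)+C_1A\,w(1/N)\int_1^\infty t^{\zeta-k}\,dt+C_1N(2/N)^k .
$$
This is at most a constant multiple of $w(1/N)$, because (11) gives $w(1/N)\ge A^{-1}(2/N)^\zeta w(1/2)$. This proves (15).

**The conventional limit.** With $N$ controls, $(N+1)r_j(w)$ is the mean of $w$ under the $\mathrm{Beta}(j+1,N-j+1)$ law, so it is nondecreasing in $j$. Thus $\Gamma_N^{\mathrm c}$ is the ratio in (15) for $L(v)=(N+1)(1-v)^N$. This density is $N$-localized, and so
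$$
\Gamma_N^{\mathrm c}(w)\asymp G(N). \tag{16}
$$

**The lower bound.** We use the generalized Jackson kernel (DeVore and Lorentz, 1993). It suffices to treat $m\ge k$. Let $n=\lfloor m/k\rfloor+1$. For $v=\sin^2\vartheta$ with $0\le\vartheta\le\pi/2$, set
$$
F(v)=\frac{\sin^2(n\vartheta)}{n^2\sin^2\vartheta}.
$$
This is a polynomial in $v$ of degree $n-1$. It satisfies $F(v)\le\min\{1,(n^2v)^{-1}\}$ everywhere, and $F\ge4/\pi^2$ on $[0,n^{-2}]$. Hence $L=F^k/\int F^k$ is $n^2$-localized and has degree at most $m$.

If $r(w')=r(w)$ and $c\le w'\le\Gamma c$, then both integrals in (15) are unchanged when $w'$ replaces $w$. Their ratio is therefore at most $\Gamma$. So $\Gamma_m(w)$ is at least a constant multiple of $G(n^2)\asymp G(m^2)\asymp\Gamma^{\mathrm c}_{m^2}(w)$.

**The upper bound.** Let $g$ attain (9), with $\int|g|=1$. Put $s=\int g_+$ and $\eta=(m+1)^{-2}$. Then $s\le1/2$ and $\Gamma_m\le1/s$.

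The orthonormal Legendre polynomial of degree $j$ on $[0,1]$ is bounded by $\sqrt{2j+1}$. By the Cauchy–Schwarz inequality,
$$
\|g\|_\infty^2\le(m+1)^2\int g^2\le(m+1)^2\|g\|_\infty ,
$$
so $|g|\le1/\eta$. Consequently $g_-$ has mass at least $1/4$ on $[\eta/4,1]$. Monotonicity of $w$ now gives
$$
\tfrac14\,w(\eta/4)\le\int g_-w\le\int g_+w\le\frac1\eta\int_{1-s\eta}^1w=s\,H(s\eta). \tag{17}
$$
If $w$ is bounded, it follows that $\Gamma_m\le4\|w\|_\infty/w(\eta/4)$. For $m\ge2$ this has order $G(m^2)$, which proves the reverse inequality.

**The normal case.** Here $w(v)=\exp\{\delta\Phi^{-1}(v)-\delta^2/2\}$. Condition (11) holds because $d\log w/d\log v$ is bounded on $(0,1/2]$. Also $H(\eta)=\Phi\{\Phi^{-1}(\eta)+\delta\}/\eta$. As $\eta\to0$, both $\log H(\eta)$ and $-\log w(\eta)$ are asymptotic to $\delta\sqrt{2\log(1/\eta)}$.

Equation (16) gives the stated asymptotics for $\Gamma_m^{\mathrm c}$, and the lower bound gives $\log\Gamma_m\ge\{4+o(1)\}\delta\sqrt{\log m}$.

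For the matching upper bound, fix $\epsilon>0$ and let $s_0=\exp\{-(4+\epsilon)\delta\sqrt{\log m}\}$. Then
$$
\log\{s_0H(s_0\eta)\}=-\{2+\epsilon+o(1)\}\delta\sqrt{\log m},\qquad\log w(\eta/4)=-\{2+o(1)\}\delta\sqrt{\log m}.
$$
The function $s\mapsto sH(s\eta)$ is increasing, so (17) forces $s>s_0$ for large $m$. Hence $\log\Gamma_m\le(4+\epsilon)\delta\sqrt{\log m}$ for large $m$. ∎
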